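\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks = true, citecolor = blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{setup}{Setup}
\newtheorem*{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\li}[1]{\ell_{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\agl}{AGL}

\begin{document}
\title[Recognizing $\pgl_n$ via central collineations]{Recognizing $\pgl_n$ via central collineations}
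\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,G)$ be a $2$-transitive and generically $(n+2)$-transitive permutation group of finite Morley rank with $\rk X=n$. Alt\i{}nel and Wiscons proved that if a point stabilizer has a projective quotient with infinite classes, then $(X,G)$ is $\pgl_{n+1}(\F)$ acting on $\proj^n(\F)$. We give a short proof. Veblen's axiom is read off from the fact that every nontrivial normal subgroup of an affine group contains the translations. The argument needs no tori, no analysis of fixed points of generic stabilizers, and no appeal to the classification in rank $2$.
\end{abstract}
\maketitle

\section{Introduction}

Morley rank provides a dimension for definable sets, and so it makes sense to ask that a group of finite Morley rank (fMr) be transitive on almost all $t$-tuples of a set. Borovik and Cherlin \cite{BoCh08} used this idea to bound the rank of a primitive group in terms of the rank of the set on which it acts. They also predicted which actions are the most transitive in this sense.

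\begin{definition}
Let $(X,G)$ be a permutation group of fMr. It is \emph{generically $t$-transitive} if the complement of some $G$-orbit in $X^t$ has smaller rank than $X^t$. Following \cite{AlWi19}, we call it
\begin{itemize}
\item \emph{extremal} if $X$ is infinite and the action is both transitive and generically $(\rk X+2)$-transitive;
\item \emph{projective over a field of rank $1$} if it is definably equivalent to $(\proj^m(\F),\pgl_{m+1}(\F))$, where $m\ge1$ and $\F$ is a definable algebraically closed field of rank $1$.
\end{itemize}
\end{definition}

\begin{problem}[{\cite[Problem~9]{BoCh08}}]
Prove that the projective actions over fields of rank $1$ are the only extremal ones.
\end{problem}

For $\rk X=1$ this follows from a theorem of Hrushovski, and for $\rk X=2$ it is the main result of \cite{AlWi18}. For connected groups definable in an algebraically closed field, it was proved by Freitag and Moosa \cite{FrMo25} in characteristic $0$ and by Karhum\"aki and Ramsey \cite{KaRa26} in all characteristics. The latter authors also deduce it, for connected groups of fMr, from the Cherlin--Zilber conjecture.

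Our subject is the following unconditional recognition theorem, which Alt\i{}nel and Wiscons designed as a step in an induction on $\rk X$. A \emph{definable quotient} of a permutation group is the permutation group induced on the classes of a definable invariant equivalence relation.

\begin{MainTheorem}[{\cite[Theorem~A]{AlWi19}}]\label{thm.A}
Suppose that $(X,G)$ is an extremal permutation group of fMr such that
\begin{enumerate}
\item $G$ is $2$-transitive on $X$, and
\item for some point $x$, a definable quotient of $(X-\{x\},G_x)$ with infinite classes is projective over a field of rank $1$.
\end{enumerate}
Then $(X,G)$ is itself projective over a field of rank $1$.
\end{MainTheorem}

The only earlier proof known to us is that of \cite{AlWi19}. It turns the classes in (2) into the lines through $x$, verifies Veblen's axiom, and coordinatizes. Most of the work goes into Veblen's axiom. With $n:=\rk X$, one shows in turn that the action is generically sharp, that a generic $(n+1)$-point stabilizer is a maximal good torus, that this torus has no additional fixed points, and that $G$ is transitive on triangles. A further argument is needed for $n=3$, and the case $n=2$ is referred to \cite{AlWi18}.

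We keep the outline and replace all of these steps by one observation. Let $N$ be the group of elements that fix a point $x$ and preserve every line through a second point $y$. Counting ranks shows that $N\neq1$. On the projective space of lines through $x$, the group $N$ acts as a nontrivial normal subgroup of a point stabilizer, so it contains all elations centered at that point. Since $N$ preserves the lines through $y$, projection from $x$ must send lines onto lines, and this is Veblen's axiom. The case $n=2$ takes a few short additional arguments, which are included.

We retain from \cite{AlWi19} the initial rank computation, the statement of Lemma~\ref{lem.Stabilizer}(2), the idea of Lemma~\ref{lem.Faithful}, and the concluding identification of $G$. All of these are proved below. Groups such as $N$ are central to O'Nan's work on finite $2$-transitive groups. He showed in \cite{ONa75} that if a normal subgroup of a point stabilizer is a trivial intersection set and is not semiregular on the remaining points, then the group lies between $\psl_n(q)$ and $\mathrm{P\Gamma L}_n(q)$. That theorem is a finite counterpart of our argument, though we do not use it. The derivation of Desargues' axiom from central collineations goes back to Baer \cite{BaR42}.

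\section{Background}

We use the elementary properties of rank, degree and connected components as found in \cite{BoNe94}. Permutation groups are faithful and act on the right, and ``definable'' includes ``interpretable.'' Beyond this, we quote three classical results. The first plays no role when $\rk X\ge3$.

\begin{fact}[Hrushovski, see {\cite[Theorem~11.98]{BoNe94}}]\label{fact.Hru}
A transitive permutation group of fMr that has rank at least $3$ and acts on a set of rank and degree $1$ is equivalent to $(\proj^1(\F),\pgl_2(\F))$ for a definable algebraically closed field $\F$.
\end{fact}

\begin{fact}[see {\cite[Chapter~8]{BoNe94}}]\label{fact.Fields}
An infinite division ring of fMr is an algebraically closed field. It has degree $1$, and every definable group of automorphisms of it is trivial.
\end{fact}

In particular, over a field $\F$ of rank $1$, the groups $\agl_k(\F)$ and $\pgl_k(\F)$ are connected, of ranks $k^2+k$ and $k^2-1$.

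By a \emph{projective space} we mean a set of points with at least two lines, each having at least three points, such that two distinct points lie on exactly one line and \emph{Veblen's axiom} holds: for distinct points $a,b,c,d$, if the lines $ab$ and $cd$ meet, then so do $ad$ and $bc$. It is a \emph{plane} if any two lines meet.

\begin{fact}[Hilbert, Veblen--Young; see {\cite[Chapters~2 and~3]{BeRo98}}]\label{fact.Coordinates}
A projective space that is not a plane, or is a plane satisfying Desargues' axiom, is isomorphic to $\proj(V)$ for a vector space $V$ over a division ring $D$. Its collineations are induced by semilinear maps of $V$.
\end{fact}

Recall that $D$ can be constructed on a line with one point removed. Its operations, and the coordinates on any finite-dimensional subspace, are obtained from finitely many chosen points by joining and intersecting. They are therefore definable whenever the geometry is.

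We also need a piece of linear algebra.

\begin{lemma}\label{lem.Affine}
Let $n\ge2$, and let $B$ be the stabilizer in $\pgl_n(\F)$ of a point $p\in\proj^{n-1}(\F)$. Then $B\cong\agl_{n-1}(\F)$. If $N$ is a nontrivial normal subgroup of $B$ and $q\neq p$, then the orbit $qN$ contains every point other than $p$ of the line through $p$ and $q$.
\end{lemma}
\begin{proof}
Write $p=\langle e\rangle$. Each element of $B$ has a unique lift fixing $e$, so $B=U\rtimes\gl_{n-1}(\F)$, where $U\cong\F^{n-1}$ consists of the maps $v\mapsto v+\varphi(v)e$ with $\varphi$ a linear form vanishing at $e$. The complement acts faithfully on $U$ and transitively on $U-\{1\}$. Thus $U$ is a self-centralizing minimal normal subgroup. If $N\cap U$ were trivial, $N$ would centralize $U$ and so be trivial. Hence $U\le N$. Finally, the $U$-orbit of $q=\langle v\rangle$ is $\{\langle v+te\rangle:t\in\F\}$.
\end{proof}

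\section{Defining the lines}

When $\rk X=1$, the conclusion of Theorem~\ref{thm.A} is Fact~\ref{fact.Hru}. Indeed, $\rk G\ge3$, and $X$ has degree $1$ because the normal subgroup $G^\circ$ of the $2$-transitive group $G$ is transitive. We work from now on in the following setting.

\begin{setup}
Let $(X,G)$ be as in Theorem~\ref{thm.A}, with $n:=\rk X\ge2$. Translating the given equivalence relation by $G$ yields a uniformly definable relation $\sim_x$ on $X-\{x\}$ for every $x\in X$. Let $\pi_x\colon X-\{x\}\to P_x$ be the quotient map, and let $K_x$ be the kernel of the action of $G_x$ on $P_x$. Thus
\[(P_x,G_x/K_x)\cong(\proj^m(\F),\pgl_{m+1}(\F))\]
with $m\ge1$ and $\rk\F=1$. For $x\ne y$, put
\[\li{xy}:=\{x\}\cup\{z: z\sim_x y\}\qquad\text{and}\qquad N_{xy}:=K_x\cap G_y.\]
The sets $\li{xy}$ are called \emph{lines}. They are permuted by $G$.
\end{setup}

Generic transitivity enters the proof only through the next lemma.

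\begin{lemma}\label{lem.Ranks}
We have $\rk G\ge n(n+2)$ and $m=n-1$, and lines have rank $1$.
\end{lemma}
\begin{proof}
The large orbit on $X^{n+2}$ has rank $n(n+2)$, which gives the first claim. Its tuples beginning with $x$ yield a $G_x$-orbit of rank $n(n+1)$ in $(X-\{x\})^{n+1}$. By $2$-transitivity, all fibers of $\pi_x$ have rank $n-m$, so the image of this orbit in $P_x^{n+1}$ has rank at least $m(n+1)$. The image is an orbit of $\pgl_{m+1}(\F)$, so $m(m+2)\ge m(n+1)$, that is, $m\ge n-1$. As the fibers are infinite, $n-m=1$.
\end{proof}

\begin{lemma}\label{lem.Stabilizer}
Let $x\neq y$.
\begin{enumerate}
\item $\rk N_{xy}\ge n$.
\item $G_{x,y}$ induces on $P_x$ the full stabilizer of $\pi_x(y)$ in $\pgl_n(\F)$.
\item If $n=2$, then $\li{xy}$ has degree $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\rk K_x=\rk G-n-(n^2-1)\ge n+1$. So $K_x^\circ$ is a nontrivial normal subgroup of $G_x$. Since $G_x$ is faithful and transitive on $X-\{x\}$, the group $K_x^\circ$ fixes no point of this set. Its orbits there are therefore infinite, and they lie in $\sim_x$-classes, so they have rank $1$. Hence $\rk N_{xy}=\rk K_x-1\ge n$.

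The group induced on $P_x$ by $G_{x,y}$ is $G_{x,y}/N_{xy}$, of rank
\[(\rk G_x-n)-(\rk K_x-1)=n^2-n.\]
It lies in the stabilizer $\agl_{n-1}(\F)$ of $\pi_x(y)$, which is connected of the same rank. This proves (2).

Let $n=2$. As $G^\circ$ is transitive, $X$ has degree $1$, so the set $Q$ of $K_x^\circ$-orbits on $X-\{x\}$ has rank and degree $1$. The group induced by $G_x$ on $Q$ is transitive, and it has rank at least $3$ because $P_x$ is a quotient of $Q$. By Fact~\ref{fact.Hru} it is primitive, so $Q=P_x$. Each $\sim_x$-class is thus an orbit of a connected group and has degree $1$.
\end{proof}

\begin{proposition}\label{prop.Symmetry}
For all $x\neq y$, we have $\li{xy}=\li{yx}$.
\end{proposition}
\begin{proof}
Suppose not. By $2$-transitivity, $\li{yx}\not\subseteq\li{xy}$ for every pair $x\neq y$. The set $\li{yx}$ is $G_{x,y}$-invariant and contains both $y$ and a point outside $\li{xy}$. By Lemma~\ref{lem.Stabilizer}(2), $G_{x,y}$ is transitive on $P_x-\{\pi_x(y)\}$. Hence, for all $x\neq y$,
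\begin{equation}\label{eq.Meets}
\li{yx}\text{ meets every $\sim_x$-class.}
\end{equation}
Comparing ranks gives $n-1\le1$, so we are done unless $n=2$.

Let $n=2$, and put $M_{xy}:=N_{xy}^\circ$. These connected groups are nontrivial and all conjugate, so any inclusion between two of them is an equality. Since $\li{yx}$ has rank and degree $1$ and meets infinitely many $\sim_x$-classes, it meets each of them in a finite set. The connected group $M_{xy}$ preserves each of these finite sets. Hence, for all $x\neq y$,
\begin{equation}\label{eq.Fixes}
M_{xy}\text{ fixes $\li{yx}$ pointwise.}
\end{equation}

Now fix $x\neq y$, set $M:=M_{xy}$, and choose $u\in\li{yx}-\{x,y\}$. Since $M$ fixes $u$, we have $M\le M_{xu}$. By \eqref{eq.Meets} and \eqref{eq.Fixes}, the set $\li{yx}=\li{yu}$ supplies a fixed point of $M$ in every $\sim_u$-class, so $M\le K_u$ and $M\le M_{ux}$. Therefore $M_{xu}=M_{ux}$, and by $2$-transitivity $M_{xv}=M_{vx}$ for all $v\ne x$.

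For each $v\in\li{yx}-\{x\}$ we now have $M\le M_{xv}=M_{vx}$, so $M$ fixes $\li{xv}$ pointwise by \eqref{eq.Fixes}. These lines cover $X$ by \eqref{eq.Meets}. Thus $M=1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor.Linear}
Two distinct points lie on exactly one line.
\end{corollary}
\begin{proof}
Let $a,b\in\li{xy}$ be distinct, with $a\ne x$, say. Then $\li{xy}=\li{xa}=\li{ax}$. This set contains $b$, so it equals $\li{ab}$.
\end{proof}

\section{Projecting the lines}

We may now regard $P_x$ as the set of lines through $x$, and $\pi_x$ as projection from $x$. The group $K_x$ consists of the elements of $G$ that preserve every line through $x$, that is, of the central collineations in $G$ with center $x$.

\begin{lemma}\label{lem.Faithful}
If $x\neq y$, then $N_{yx}$ acts faithfully on $P_x$, as a nontrivial normal subgroup of the stabilizer of $\pi_x(y)$ in $\pgl_n(\F)$.
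\end{lemma}
\begin{proof}
Let $g\in K_x\cap K_y$. It fixes each $z\notin\li{xy}$, since $\li{xz}\cap\li{yz}=\{z\}$. If $w\in\li{xy}$, choose another line through $w$. Then $g$ fixes all other points of that line, so it preserves the line and fixes $w$ too. Thus $g=1$, and the action is faithful. As $N_{yx}$ is normal in $G_{x,y}$, the rest follows from parts (1) and (2) of Lemma~\ref{lem.Stabilizer}.
\end{proof}

The following is the main point of the proof.

\begin{proposition}\label{prop.Projection}
If $\ell$ is a line and $x\notin\ell$, then $\pi_x(\ell)$ is a line of the projective space $P_x\cong\proj^{n-1}(\F)$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor.Linear}, $\pi_x$ is injective on $\ell$, so $\pi_x(\ell)$ has rank $1$. Take distinct $y,z\in\ell$. The group $N_{yx}$ fixes $x$ and preserves $\ell$, so it preserves $\pi_x(\ell)$. By Lemmas~\ref{lem.Faithful} and~\ref{lem.Affine}, $\pi_x(\ell)$ therefore contains the whole line of $P_x$ through $\pi_x(y)$ and $\pi_x(z)$. So $\pi_x(\ell)$ is a projective subspace. Having rank $1$, it is a line.
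\end{proof}

\begin{remark}
The action of $\agl_n(\F)$ on $\F^n$ satisfies hypotheses (1) and (2) of Theorem~\ref{thm.A}, but it is only generically $(n+1)$-transitive. There $N_{yx}=1$, and $\pi_x(\ell)$ is a line with one point missing. The extra degree of generic transitivity is what supplies that point.
\end{remark}

\section{The axioms of Veblen and Desargues}

\begin{proposition}\label{prop.Veblen}
The geometry satisfies Veblen's axiom.
\end{proposition}
\begin{proof}
Let $a,b,c,d$ be distinct points such that $\li{ab}$ meets $\li{cd}$. We want $\li{ad}$ to meet $\li{bc}$. This is clear if $a$ lies on $\li{bc}$ or on $\li{cd}$, so assume that it lies on neither. By Proposition~\ref{prop.Projection}, $\pi_a(\li{bc})$ and $\pi_a(\li{cd})$ are lines of $P_a$. Both contain the distinct points $\pi_a(b)$ and $\pi_a(c)$, so they are equal. Hence $\pi_a(d)\in\pi_a(\li{bc})$, which says that $\li{ad}$ meets $\li{bc}$.
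\end{proof}

\begin{proposition}\label{prop.Desargues}
If any two lines meet, then Desargues' axiom holds.
\end{proposition}
\begin{proof}
Here $\pi_x(\ell)=P_x$ whenever $x\notin\ell$, so $n=2$. For $o\neq p$, the group $N_{op}$ has rank at least $2$, so by Lemma~\ref{lem.Faithful} it induces all of $\agl_1(\F)$ on $P_p$. It is therefore $2$-transitive on the lines through $p$ other than $\li{op}$.

Let $abc$ and $a'b'c'$ be triangles in perspective from $o$, with these seven points distinct and $\li{oa},\li{ob},\li{oc}$ distinct. Put
\[p:=\li{ab}\cap\li{a'b'},\qquad q:=\li{ac}\cap\li{a'c'},\qquad r:=\li{bc}\cap\li{b'c'}.\]
Then all ten points are distinct, and no side of either triangle contains $o$. We must show that $p,q,r$ are collinear. This is clear if $o$ lies on both $\li{pq}$ and $\li{pr}$, so by symmetry assume $o\notin\li{pq}$.

The lines $\li{pq},\li{ab},\li{a'b'}$ through $p$ are distinct and differ from $\li{op}$. Choose $g\in N_{op}$ preserving $\li{pq}$ and sending $\li{ab}$ to $\li{a'b'}$. Since $g$ preserves every line through $o$, it fixes $\li{pq}$ pointwise and sends $a,b$ to $a',b'$. It then sends $\li{aq}$ to $\li{a'q}$, and so $c$ to $c'$. The point where $\li{bc}$ meets $\li{pq}$ is fixed by $g$, so it also lies on $\li{b'c'}$. This point is $r$.
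\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
Lines are infinite, and there is more than one of them since $n\ge2$. By Corollary~\ref{cor.Linear} and Propositions~\ref{prop.Veblen} and~\ref{prop.Desargues}, $X$ is a definable projective space to which Fact~\ref{fact.Coordinates} applies. Its coordinate ring $D$ is definable on a line minus a point. So $D$ has rank $1$, and it is an algebraically closed field by Fact~\ref{fact.Fields}. A subspace of finite dimension $d$ is definably isomorphic to $\proj^d(D)$ and has rank $d$. Hence $X$ is definably isomorphic to $\proj^n(D)$.

The group $G$ acts by collineations, so $G\le\mathrm{P\Gamma L}_{n+1}(D)$. The field automorphism attached to $g\in G$ is uniformly definable: it gives the action on coordinates of $gh^{-1}$, where $h\in\pgl_{n+1}(D)$ agrees with $g$ on the standard frame. These automorphisms thus form a definable group, which is trivial by Fact~\ref{fact.Fields}. So $G\le\pgl_{n+1}(D)$. The latter group is connected of rank $n(n+2)$, and Lemma~\ref{lem.Ranks} gives $G=\pgl_{n+1}(D)$.
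\end{proof}

\begin{thebibliography}{AW19}

\bibitem[AW18]{AlWi18}
T.~Alt\i{}nel and J.~Wiscons, \emph{Recognizing $\pgl_3$ via generic $4$-transitivity}, J. Eur. Math. Soc. \textbf{20} (2018), 1525--1559.

\bibitem[AW19]{AlWi19}
T.~Alt\i{}nel and J.~Wiscons, \emph{Towards the recognition of $\pgl_n$ via a high degree of generic transitivity}, Comm. Algebra \textbf{47} (2019); arXiv:1710.00445.

\bibitem[Bae42]{BaR42}
R.~Baer, \emph{Homogeneity of projective planes}, Amer. J. Math. \textbf{64} (1942), 137--152.

\bibitem[BR98]{BeRo98}
A.~Beutelspacher and U.~Rosenbaum, \emph{Projective geometry: from foundations to applications}, Cambridge University Press, 1998.

\bibitem[BC08]{BoCh08}
A.~Borovik and G.~Cherlin, \emph{Permutation groups of finite Morley rank}, in: Model theory with applications to algebra and analysis, Vol.~2, Cambridge University Press, 2008, 59--124.

\bibitem[BN94]{BoNe94}
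A.~Borovik and A.~Nesin, \emph{Groups of finite Morley rank}, Oxford Logic Guides 26, Oxford University Press, 1994.

\bibitem[FM25]{FrMo25}
J.~Freitag and R.~Moosa, \emph{Bounding nonminimality and a conjecture of Borovik--Cherlin}, J. Eur. Math. Soc. \textbf{27} (2025), 589--613.

\bibitem[KR26]{KaRa26}
U.~Karhum\"aki and N.~Ramsey, \emph{The Borovik--Cherlin conjecture holds in ACF}, arXiv:2609.02198 (2026).

\bibitem[ON75]{ONa75}
M.~E. O'Nan, \emph{Normal structure of the one-point stabilizer of a doubly-transitive permutation group.~I}, Trans. Amer. Math. Soc. \textbf{214} (1975), 1--42.

\end{thebibliography}
\end{document}
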